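# Correlation Clustering at and Below 4/3 in Θ(log log n) Parallel Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation clustering asks for a partition of a complete signed graph that contradicts as few signs as possible. We study it in the massively parallel computation (MPC) model with memory $n^\delta$ per machine. We give an algorithm that runs in $O(\log\log n)$ rounds and has approximation ratio $4/3-\gamma$, for an absolute constant $\gamma>0$. Under the one-versus-two-cycles conjecture this round count is optimal, and it is needed even for ratio exactly $4/3$. Our method also reaches every fixed ratio above $4/3$ in $O(1)$ rounds. Under the conjecture, this determines the round complexity of every fixed ratio $\alpha\ge 4/3-\gamma$.

## 1 Introduction

In *correlation clustering* [BBC04], every pair of $n$ objects is labeled similar ($+$) or dissimilar ($-$). The task is to partition the objects so as to minimize the number of separated $+$ pairs plus the number of joined $-$ pairs. The number of clusters is not prescribed.

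For sequential algorithms the ratio has dropped from $3$ and $2.5$ [ACN08] to $2.06$ [CMSY15], and then below $2$ [CLN22, CLLN23]. The *cluster LP* of Cao et al. [CCL+24] gave $1.485+\varepsilon$, and later $1.3865+\varepsilon$ [GS26]. Azizeddin and Kipouridis [AK26] recently showed that its integrality gap is exactly $4/3$. They also reached $4/3-10^{-63}$ with a semidefinite program.

Parallel algorithms have lagged behind. Cohen-Addad, Lattanzi, Mitrović, Norouzi-Fard, Parotsidis and Tarnawski [CLM+21] gave the first constant approximation in $O(1)$ MPC rounds with sublinear memory, with ratio about $700$. This was improved to $3+\varepsilon$ [BCMT22] and to $1.876$ [CLP+24]. The cluster LP can be solved in the same regime [CCL+25]. With near-linear memory per machine, every polynomial-time ratio can be matched [AKP25]. The algorithm of [AK26], however, forms one cluster at a time and solves a global semidefinite program. So we ask: *how many rounds does it take to reach, and to beat, the ratio $4/3$ with sublinear memory?*

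**The MPC model.** The $m$ positive edges are spread over machines with $O(n^\delta)$ words of memory each, for a constant $0<\delta<1$. In a round, every machine computes locally and then exchanges $O(n^\delta)$ words. Sorting and aggregation take $O(1)$ rounds [GSZ11].

The standard hardness assumption is the *one-versus-two-cycles conjecture* (see [RVW18, GKU19]). It states that for all $\delta<1$ and $c$, distinguishing one $n$-cycle from two $n/2$-cycles with probability $2/3$ takes $\Omega(\log n)$ rounds when the total memory is $n^c$. Algorithms may be randomized and non-uniform.

**Our contribution.** Our main result is the following.

**Theorem 1.** *There is an absolute constant $\gamma>0$ such that, for every constant $\delta>0$, an MPC algorithm computes a $(4/3-\gamma)$-approximate correlation clustering in $O(\log\log n)$ rounds. It succeeds with probability at least $1-1/n$, uses $O(n^\delta)$ memory per machine, and uses $O(m\log^2 n+n^{1+\delta})$ memory in total.*

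*For every fixed $\varepsilon>0$, ratio $4/3+\varepsilon$ needs only $O(1)$ rounds and $O((m+n)\log^2 n)$ total memory.*

The matching lower bound holds for all algorithms, including those that are not component-stable.

**Theorem 2.** *Assume the one-versus-two-cycles conjecture, and fix $\delta<1$ and $c$. Let $\varepsilon\ge0$. An MPC algorithm with local memory $O(n^\delta)$ and total memory $n^c$ that returns a $(4/3+\varepsilon)$-approximation with probability $2/3$ needs*
$$\Omega\big(\log\log\min\{n,1/\varepsilon\}\big)-O(1)$$
*rounds, where the constants depend only on $\delta$ and $c$. In particular, ratio $4/3$ needs $\Omega(\log\log n)$ rounds.*

Under the conjecture, a fixed ratio $\alpha$ therefore takes $\Theta(1)$ rounds if $\alpha>4/3$, and $\Theta(\log\log n)$ rounds if $4/3-\gamma\le\alpha\le4/3$. The barrier disappears in the adaptive MPC model [BDE+19], where a machine may read the previous round's data adaptively.

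**Theorem 3.** *In adaptive MPC, the $(4/3-\gamma)$-approximation of Theorem 1 takes $O(1)$ rounds.*

Theorems 1 and 3 use the rounding inequalities of the preprint [AK26], whose proof is computer-assisted. We state them as Fact 2.2. Theorem 2 does not use them.

**Techniques and Roadmap.** We reduce the problem to graphs of constant degree and make the rounding of [AK26] local there. That rounding beats $4/3$ unless almost all of the LP cost lies on edges of value $1/2$. As in the sign SDP of [AK26], we then give signs to these edges so that the two edges of an induced path disagree. We compute the signs in $O(\log n)$ message-passing steps, which fit into $O(\log\log n)$ MPC rounds. A new rounding turns them into a constant gain.

For the lower bound we start from the line-graph gap instances of [CCL+24]. We hide a small correlation between degrees and a bipartition, in a way that no ball of radius $k$ reveals.

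Section 3 gives the algorithm for constant degree and Section 3.1 analyzes it. Sections 3.2 and 3.3 prove Theorems 1 and 3. Section 4 proves Theorem 2.

## 2 Preliminaries

**Notation.** Let $G=(V,E)$ be the graph of $+$ pairs. Neighborhoods are closed, so $u\in N(u)$, and $d(u)=|N(u)|$. We fix an optimal clustering $\mathcal O$, of cost $\mathrm{OPT}$.

A set $S$ is *dense* if $|N(u)\cap S|>|S|/2$ for all $u\in S$. A dense set is connected and has $|S|<2d(u)$ for each member $u$. The clusters of $\mathcal O$ are dense, since no vertex gains by leaving its cluster.

A *cover* gives weights $z_S\ge0$ to sets so that $\sum_{S\ni u}z_S=1$ for every $u$. Put $y_{uv}=\sum_{S\ni u,v}z_S$ and $x_{uv}=1-y_{uv}$. Then $|y_{uw}-y_{vw}|\le x_{uv}$. Define
$$\mathrm{obj}(z)=\sum_{uv\in E}x_{uv}+\sum_{uv\notin E}y_{uv},\qquad \mathrm{slack}(z)=\sum_{uv\in E}x_{uv}\big(x_{uv}-\tfrac12\big)^2+\sum_{uv\notin E}y_{uv}.$$

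*Clock rounding* (cf. [KT02, CCL+24]) takes a family of sets with rates. Each set rings at an independent exponential time of its rate. Each vertex joins the first ringing set that contains it, or stays alone if there is none. Let $\rho_u$ be the total rate of the sets containing $u$, and $a_{uv}$ that of the sets containing $u$ and $v$. Then
$$\Pr[u,v\text{ together}]=\frac{a_{uv}}{\rho_u+\rho_v-a_{uv}}.\tag{1}$$

**Earlier results.** We use three results from the literature.

**Fact 2.1** ([CLM+21], Theorem 1 and the lemmas of Section 3.1.1, with small $\beta=\lambda$). *In $O(1)$ MPC rounds and $O(m\log n)$ total memory one can compute, with probability $1-1/n$, a clustering of cost $O(\mathrm{OPT})$ in which every non-singleton cluster $K$ satisfies $|N(v)\triangle K|\le|K|/100$ for all $v\in K$.*

The second result concerns *budget functions* $b^+,b^-$. For a cover $z$ of $W\subseteq V$, let $\Phi(W,z)$ be the sum over pairs in $W$ of $b^+(x_{uv})$ for edges and $b^-(x_{uv})$ for non-edges.

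Making $C\subseteq W$ a cluster pays for the non-edges inside $C$ and the edges from $C$ to $W\setminus C$. Let $\mathrm{profit}(C)$ be $\Phi(W,z)-\Phi(W\setminus C,z)$ minus this payment. Call $z$ *stable* if $\Phi$ cannot be lowered by changing the memberships of a single vertex.

**Fact 2.2** ([AK26], Lemmas 3.2 and 4.2 and the pivot analysis of Section 4). *There are functions $b^\pm:[0,1]\to[0,2]$ with $6$-Lipschitz derivatives, $b^+(0)=b^-(1)=0$, $\frac34<(b^+)'<3$ and $-3<(b^-)'<0$, for which the following hold on every instance.*

*(a) Run clock rounding with rates $z_S$ until time $\frac23\ln\frac{16}7$, and let $W$ be the unclustered vertices. The expectation of the cost paid plus $\Phi(W,z)$ is at most $\frac43\mathrm{obj}(z)-10^{-4}\mathrm{slack}(z)$.*

*(b) If $z$ is a stable cover of $W$, there are random sets $C_w\ni w$ with $\sum_{w\in W}\mathbb E[\mathrm{profit}(C_w)]\ge0$. The set $C_w$ contains every neighbor $v$ with $y_{wv}=1$, and no non-neighbor $v$ with $y_{wv}=0$.*

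Part (b) is their inequality for one pivot iteration. A stable cover admits no improving node moves, so their accumulated gain $R$ is zero. The last sentence of (b) follows by applying that inequality to their pivot rule on the two instances with two vertices and zero budget.

On graphs of constant maximum degree $\Delta$, we call an algorithm *local* if it uses a constant number of message-passing rounds. This number may depend on $\Delta$ and on the accuracy. A local algorithm runs in $O(1)$ MPC rounds with linear total memory.

**Fact 2.3.** *Let $g$ be a bounded, locally computable function on dense sets, and fix $\varepsilon>0$. A deterministic local algorithm finds a cover by dense sets with $\sum_S z_Sg(S)\le\sum_{C\in\mathcal O}g(C)+\varepsilon n$. Its weights are multiples of $1/q_0$ for a constant $q_0$.*

To see this, give $S$ the value $\sum_{u\in S}g(\{u\})-g(S)$ and discard sets of tiny or negative value. What remains is a packing LP with bounded rows, columns and coefficient ratios, which [KMW06] approximates locally to any fixed accuracy. Round the solution down and fill up with singletons. Note that $\mathrm{obj}$ has the form $\sum_S z_Sg(S)$.

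## 3 Algorithm

Until Section 3.2, the graph has constant maximum degree $\Delta$. Components that are cliques are output at once. Every other vertex lies on an induced three-vertex path. Each such path contains a disagreement, and each pair lies on at most $2\Delta$ of them, so $\mathrm{OPT}\ge n/(6\Delta)$. Additive errors $\varepsilon n$ can therefore be made at most $\gamma\,\mathrm{OPT}$.

The algorithm has two absolute constants $\gamma\ll\eta\ll1$, both independent of $\Delta$.

**Definition 3.1 (Types).** Let $z$ be a cover.

- An edge is *short* if $y_{uv}>3/4$, and *half* otherwise. The pair $uu$ counts as short. The set of half edges is $H$.
- The *ideal value* $\bar y_{uv}$ is $1$ for short edges, $1/2$ for half edges and $0$ for non-edges. Put $\mathrm{err}_{uv}=|y_{uv}-\bar y_{uv}|$ and $\mathrm{err}(u)=\sum_v\mathrm{err}_{uv}$.
- Let $S_u\ni u$ be drawn with probabilities $z_S$. Put $s_u=\mathbb E|S_u|$ and $\mathrm{var}(u)=\mathrm{Var}\sqrt{|S_u|}$.
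- A vertex is *typical* if $\mathrm{err}(u)\le\eta d(u)$ and $\mathrm{var}(u)\le\eta^2d(u)$.
- A pair is *regular* if $\mathrm{err}_{uv}\le\eta$ and, in case it is an edge, both ends are typical.

Let $T(u)$ and $H(u)$ be the vertices joined to $u$ by regular short and regular half edges. Put $N^\circ(u)=T(u)\cup H(u)$.

**Definition 3.2 (Sign system).** Every regular half edge $uv$ has a variable $\varphi_{uv}\in\{\pm1\}$. For distinct $v,w\in H(u)$ there is a constraint *at $u$*, of weight $1/s_u$:

- $\varphi_{uv}=-\varphi_{uw}$ if $vw$ is a non-edge;
- $\varphi_{uv}=\varphi_{uw}$ if $vw$ is short.

There is no constraint if $vw$ is half. Let $\mathcal W$ be the total weight of the constraints.

A set $S\ni u$ defines signs at $u$, with $\varphi_{uv}=1$ exactly when $v\in S$. Let $B(S)$ be the weight of the constraints at members of $S$ that these signs violate. For a cover $z'$ put $B(z')=\sum_S z'_SB(S)$.

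> **Algorithm 1** (constant degree)
> 1. By Fact 2.3, find a cover $z$ with $\mathrm{obj}(z)\le(1+\gamma)\mathrm{OPT}$. Form its sign system.
> 2. By Fact 2.3, find a cover $z'$ with $\mathrm{obj}(z')-\sqrt\gamma B(z')\le(1+\gamma)\mathrm{OPT}-\sqrt\gamma B(\mathcal O)$.
> 3. Round each of $z$, $z'$ and $z''=0.9z+0.1z'$ by Lemma 3.4, with additive error $\gamma\,\mathrm{OPT}$.
> 4. Run clock rounding with rates $z_S\sqrt{|S|}$.
> 5. Compute signs $\varphi$ by Lemma 3.9 with $\kappa=\eta$. For typical $u$ put $C_u^\pm=T(u)\cup\{v\in H(u):\varphi_{uv}=\pm1\}$.
> 6. For each $\theta\in\{0,\frac12,-\frac12\}$, run clock rounding with rate $(1\pm\theta)/(2s_u)$ for $C_u^\pm$.
> 7. Return the cheapest of the seven clusterings.

**Proposition 3.3.** *For suitable absolute constants $\eta,\gamma$ and every $\Delta$, Algorithm 1 has expected cost at most $(4/3-\gamma/2)\mathrm{OPT}$.*

### 3.1 Analysis

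We first make the rounding of Fact 2.2 local. We then describe the instances on which Lines 3 and 4 do not beat $4/3$, compute signs for them, and show that Line 6 gains a constant.

#### 3.1.1 Rounding a cover locally

**Lemma 3.4.** *Fix $\varepsilon>0$. Given a cover by dense sets with weights that are multiples of $1/q_0$, a local algorithm returns a clustering of expected cost at most $\frac43\mathrm{obj}(z)-10^{-4}\mathrm{slack}(z)+\varepsilon n$.*

*Proof.* Let $c=\min|(b^-)'|>0$ and $M=\lceil2\Delta+2+3\Delta/c\rceil$. Let $q\ge16M$ be a multiple of $q_0$.

First run Fact 2.2(a). We then keep the cover of the unclustered set $W$ as a list of *slots*. A slot is a set of weight $1/q$ and size at most $M$, and each vertex of $W$ lies in $q$ slots. We always split slots into their connected components, which does not increase $\Phi$. Let $N^*(u)$ consist of the vertices of $W$ that are adjacent to $u$ or share a slot with it.

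We run a local search on
$$\Gamma=(\text{cost paid})+\Phi(W,z)+\tfrac\varepsilon2|W|.$$
A *move at $u$* is one of the following.

- Give $u$ a new choice of $q$ slots. Each is a new empty slot, one of its own, or a slot of size below $M$ that contains a neighbor of $u$.
- Output a cluster $C$ with $u\in C\subseteq N^*(u)$.

Call $u\in W$ *happy* if no move at $u$ lowers $\Gamma$. For happy $u$, even an unrestricted choice of $q$ slots cannot lower $\Phi$. Indeed, an empty slot is at least as good as one with no neighbor of $u$. It is also at least as good as one with $M$ other vertices, because $3\Delta\le c(M-\Delta)$.

In each step, the unhappy vertices draw random priorities. Those that win within distance $10M$ make their best move, and these moves do not interact. There are finitely many local configurations, so each move gains at least a positive constant.

By Claim 3.5 below, a step lowers $\mathbb E\Gamma$ by $\Omega(\mathbb E|W|)$. Initially $\mathbb E\Gamma=O(n)$, and $W$ only shrinks. After constantly many steps, therefore, $\mathbb E|W|\le\varepsilon n/(2\Delta)$. We make the remaining vertices singletons. The final cost is at most the initial $\Gamma$ plus $\Delta|W|$, and Fact 2.2(a) finishes the proof. ∎

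**Claim 3.5.** *$|W|$ is at most a constant, depending on $\Delta,q,\varepsilon$, times the number of unhappy vertices.*

*Proof.* Fact 2.2(b) needs exact stability, so we build an auxiliary instance that has it. Let $g=\lceil\max\{8M,3/c\}\rceil$.

- Replace each vertex of $W$ by two adjacent copies with the same neighbors and slots.
- To each slot containing an unhappy vertex, add $4g+1$ new *anchors*. They are adjacent to each other and to all copies in that slot.
- For each anchor $i$, add a clique $Q_i$ of $g$ new vertices adjacent to $i$. Give $Q_i\cup\{i\}$ weight $1-1/q$ and $Q_i$ weight $1/q$.

Fix a vertex $t$. Changing its memberships redistributes its unit mass among the sets, each up to its weight, and the option of being alone. By the mean value theorem, the decrease in $\Phi$ equals the increase in total *score*. Here the score of a set is the sum of one slope for each member other than $t$. The slope lies in $(\frac34,3)$ for a neighbor of $t$ and in $(-3,-c]$ otherwise. We check that the score cannot increase.

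*Case 1: $t\in Q_i$.* Its own sets score at least $\frac34(g-1)$. All others score at most $3$.

*Case 2: $t$ is an anchor $i$.* Its slot, which it fills, scores at least $3g$. The set $Q_i$, which holds the rest of its mass, scores between $\frac34g$ and $3g$. All others score at most $6M\le\frac34g$.

*Case 3: $t$ is a copy of an unhappy vertex.* Its own slots score at least $3g-6M$. All other sets score at most $6M$.

*Case 4: $t$ is a copy of a happy vertex $u$.* The sets containing some $Q_i$ score at most $3-cg\le0$, so we may assume that $t$ avoids them. Then the budgets of its pairs with anchors can only rise.

Let $t$ occupy a fraction $m_j$ of slot $j$, adding empty slots so that $\sum_jm_j=q$. Let $\tau=\frac1q\sum_{j\ni u}(1-m_j)$ be the mass it moves. Round $(m_j)$ to a random $0/1$ vector with the same marginals, the same sum and negatively correlated entries [Sri01]. The variances of the resulting values $y_{uv}$ sum to at most
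$$\frac M{q^2}\sum_jm_j(1-m_j)\le\frac{2M\tau}q.$$
No rounded choice lowers the original $\Phi$, and the derivatives of $b^\pm$ are $6$-Lipschitz. Hence the fractional choice lowers the original $\Phi$ by at most $6M\tau/q$. In the doubled instance this is $12M\tau/q\le\frac34\tau$. The pair formed by the two copies of $u$ rises by $b^+(\tau)\ge\frac34\tau$, which compensates.

So the auxiliary cover is stable, and Fact 2.2(b) applies. Let $w$ be a copy of a vertex $u$ at distance more than $2M$ from all unhappy vertices. Choose one copy of each vertex at random, and let $C$ be the vertices whose chosen copy is in $C_w$. Then $u\in C\subseteq N^*(u)$, and since $u$ is happy,
$$\mathrm{profit}(C_w)\le4\,\mathbb E[\mathrm{profit}(C)]\le-2\varepsilon.$$
There are $O(1)$ other pivots per unhappy vertex, and each has profit $O(1)$. The expected profits have a nonnegative sum, so the claim follows. ∎

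#### 3.1.2 Properties of tight instances

Call the instance *tight* if all four clusterings of Lines 3 and 4 have expected cost above $(4/3-\gamma)\mathrm{OPT}$. In this subsection and in Section 3.1.4 the instance is tight, and $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants. The notation $o(1)$ means a quantity that tends to $0$ with $\gamma$ for fixed $\eta$, uniformly in the instance and in $\Delta$.

By Lemma 3.4, each cover $\tilde z\in\{z,z',z''\}$ satisfies
$$\mathrm{obj}(\tilde z)\ge(1-2\gamma)\mathrm{OPT},\qquad \mathrm{slack}(\tilde z)\le10^4\big(\tfrac43(\mathrm{obj}(\tilde z)-\mathrm{OPT})+2\gamma\,\mathrm{OPT}\big).\tag{2}$$

**Lemma 3.6.** *(a) $\sum_u\mathrm{err}(u)=O(\sqrt\gamma)\mathrm{OPT}$ and $|H|=(2\pm o(1))\mathrm{OPT}$. (b) $\sum_u\mathrm{var}(u)=o(|H|)$.*

*Proof.* (a) By (2), $\mathrm{slack}(z)=O(\gamma)\mathrm{OPT}$. The error of a non-edge or short edge is at most $16$ times its term in the slack. The squared error of a half edge is at most $4$ times its term, and $|H|\le4\,\mathrm{obj}(z)$. Cauchy–Schwarz gives the first claim. The second follows because $\mathrm{obj}(z)$ differs from $|H|/2$ by at most the total error.

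(b) Consider Line 4, where $\rho_u=\mathbb E\sqrt{|S_u|}$. The vertices with $\mathrm{err}(u)>d(u)/4$ have total degree $o(|H|)$. The cluster of $u$ has size at most $2d(u)$, so the pairs touching these vertices cost $o(|H|)$.

Every other vertex has $s_u\ge d(u)/4$ and $|S_u|\le2d(u)$, and hence $\rho_u=\Omega(\sqrt{d(u)})$. By (1), a non-edge or short edge between such vertices costs $O(\mathrm{err}_{uv})$.

Let $H'$ be the half edges with error at most $\gamma^{1/4}$. Then $|H\setminus H'|=o(|H|)$. Put $X_{uv}=(\rho_u+\rho_v)/a_{uv}$. The edge $uv$ is uncut with probability
$$\frac1{X_{uv}-1}\ge\frac13-\frac{X_{uv}-4}9.$$
For $uv\in H'$, Cauchy–Schwarz gives
$$\frac1{a_{uv}}\le(4+o(1))\,\mathbb E\frac{\mathbf 1[v\in S_u]}{\sqrt{|S_u|}}.$$

Let $Y$ be the set of all short neighbors of $u$, including $u$. Again by Cauchy–Schwarz,
$$\rho_u\,\mathbb E\frac{|S_u\cap Y|}{\sqrt{|S_u|}}\ge\frac{(\mathbb E|S_u\cap Y|)^2}{|Y|}\ge|Y|-2\,\mathrm{err}(u).$$
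Since $\rho_u^2=s_u-\mathrm{var}(u)$, we obtain
$$\rho_u\,\mathbb E\frac{|S_u\setminus Y|}{\sqrt{|S_u|}}\le\tfrac12\deg_H(u)+3\,\mathrm{err}(u)-\mathrm{var}(u).$$

Summing over $u$ gives $\sum_{e\in H'}X_e\le4|H|-4\sum_u\mathrm{var}(u)+o(|H|)$. So Line 4 has expected cost at most $\frac23|H|-\frac49\sum_u\mathrm{var}(u)+o(|H|)$. Tightness and (a) give (b). ∎

By Lemma 3.6, the atypical vertices have total degree $o(|H|)$, and there are $o(|H|)$ irregular pairs. Call a typical vertex *good* if at most $\eta d(u)$ of its edges are irregular. The vertices that are not good also have total degree $o(|H|)$.

Put $t_u=|T(u)|$ and $h_u=|H(u)|$. A typical vertex has $s_u=\Theta(d(u))$, and a good vertex has
$$t_u+h_u/2=(1\pm O(\eta))s_u.\tag{3}$$

A *triple* will mean an ordered triple of vertices, not necessarily distinct, in which one vertex has the other two in its set $N^\circ$. Its *weight* is $1/s_u$, where $u$ is its first vertex.

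**Lemma 3.7.**

*(a) If $v\in N^\circ(u)$, then $s_v=(1\pm O(\eta))s_u$.*

*(b) Each pair lies in triples of total weight $O(1)$. Hence the triples with an irregular pair weigh $o(|H|)$, and those with a half edge weigh $O(|H|)$.*

*(c) If all pairs of a triple are regular and one is short, the other two have the same ideal value.*

*Proof.* (a) Keep $\rho_u=\mathbb E\sqrt{|S_u|}$. Let $\mu$ be the mean of $\sqrt{|S_u|}$ given $v\in S_u$. This quantity is symmetric in $u$ and $v$. Since $y_{uv}\ge1/4$, we have $(\mu-\rho_u)^2\le4\,\mathrm{var}(u)=O(\eta^2s_u)$, and likewise for $v$. Also $\rho_u^2=(1-O(\eta^2))s_u$. Together these give (a).

(b) The third vertex lies in the set $N^\circ$ of an end of the pair. By (a), there are $O(s)$ choices for it, each of weight $O(1/s)$, where $s$ is the value at that end.

(c) This follows from $|y_{uw}-y_{vw}|\le x_{uv}\le\eta$. ∎

**Lemma 3.8.** *$\mathcal W=\Theta(|H|)$, and some signs violate constraints of weight only $o(|H|)$.*

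*Proof.* The upper bound on $\mathcal W$ is Lemma 3.7(b). For the lower bound, consider clock rounding with rate $1/s_u$ for $N^\circ(u)$. Irregular pairs, and pairs touching a vertex that is not good, cost $o(|H|)$. Good vertices have total rate $\Omega(1)$.

A set $N^\circ(u)$ joins a non-edge, or cuts a regular edge, only through a triple that has an irregular pair or consists of two regular edges and a regular non-edge. In the second case both edges are half by Lemma 3.7(c), so the triple carries a constraint. Thus $\mathrm{OPT}\le O(\mathcal W)+o(|H|)$.

For the second claim, let $\varphi_{uv}=1$ exactly when $\mathcal O$ joins $u$ and $v$. These signs violate weight $B(\mathcal O)$. Line 2, inequality (2) and $B(z')\le\mathcal W$ give
$$B(\mathcal O)\le B(z')+3\sqrt\gamma\,\mathrm{OPT},\qquad\mathrm{obj}(z')\le(1+O(\sqrt\gamma))\mathrm{OPT}.$$
By (2), $\mathrm{slack}(z'')=o(\mathrm{OPT})$. As in Lemma 3.6(a), the values $y''$ of $z''$ are within total distance $o(|H|)$ of their own ideal values. These ideal values equal $\bar y$ wherever $\mathrm{err}_{uv}\le0.1$. Hence $\sum|y''_{uv}-\bar y_{uv}|=o(|H|)$.

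Draw a set containing $u$ from $z''$. It violates a constraint on a short edge $vw$ with probability at most $2(1-y''_{vw})$. It violates a constraint on a non-edge $vw$ with probability at most $1-y''_{uv}-y''_{uw}+2y''_{vw}$. By Lemma 3.7(b), $B(z'')=o(|H|)$. Finally, $B(z')\le10B(z'')$. ∎

#### 3.1.3 Computing the signs

The next lemma is a parallel form of hyperplane rounding [GW95] for nearly satisfiable systems. Its algorithm is a multiplicative-weights method in the spirit of [AK07]. To keep every step local, we replace matrix exponentials by an ordered product. We control the product by complex interpolation, an idea from [SBT17].

**Lemma 3.9.** *Fix a small $\kappa>0$. Consider $O(n)$ weighted constraints of the form $\varphi_e=\pm\varphi_{e'}$, with $O(1)$ constraints per variable. Suppose some signs violate at most a $\kappa^4/2$ fraction of the weight. Then $O(\log n)$ message-passing steps, with $\mathrm{polylog}(n)$ words per variable, find signs that violate an expected fraction $O(\kappa)$. The constant in $O(\kappa)$ is absolute.*

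*Proof.* An *incidence* $i$ is a constraint together with one of its two variables. Let $N$ be the number of incidences. Give them probabilities $\pi_i$ proportional to the constraint weights. We use two orthogonal projections on $\ell^2(\pi)$.

- $Q_1$ subtracts from $x_i$ the weighted mean over the incidences of the same variable.
- $(Q_2x)_i=(x_i-\epsilon x_{i'})/2$, where $i'$ is the other incidence of the constraint and $\epsilon$ is its sign.

The promised signs give a unit vector $\psi$ with $Q_1\psi=0$ and $\|Q_2\psi\|^2\le\kappa^4/2$.

*The process.* Put $\beta=\kappa^3$, $\omega=\sqrt{1-\beta}$ and $L=\lceil1/\beta\rceil$. Let $T=C\log n$ for a large $C=C(\kappa)$, and let $P=(2L+1)T+1$.

Each incidence holds a vector in $\mathbb R^P$, initially with independent $\mathcal N(0,1/(N\pi_i))$ entries. Let $Z$ be the cyclic shift of $\mathbb R^P$. Iteration $t$ chooses a set $U_t$ of incidences, with coordinate projection $D_t$. It applies, in order,
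$$I-D_t+\omega ZD_t,\qquad I-Q_1+(\omega Z)^LQ_1,\qquad I-Q_2+(\omega Z)^LQ_2,$$
and then multiplies by $\omega^{-(1-\kappa)}$.

Given $U_1,\dots,U_t$, all $P$ entries at $i$ are centered Gaussians with a common variance $X_t(i)$. We require that $U_{t+1}$ contains every $i$ with $X_t(i)\ge2$ and no $i$ with $X_t(i)<1$.

To achieve this, we run in parallel, for each $t$, a group of $O(\log n)$ independent copies of the process. The group is used only to estimate $X_t$. It is independent of $U_1,\dots,U_t$, so all estimates are accurate with high probability. One more independent copy produces the output. We condition on accurate sets $U_t$ and analyze that copy.

*The violations are small.* Let $\mathcal E_t=\sum_i\pi_iX_t(i)$, so that $\mathcal E_0=1$. Let $x$ and $\tilde x$ be the states of iteration $t$ after its first and second operator. With norms taken per coordinate of $\mathbb R^P$, put $\mathcal L_t=\mathbb E\|Q_1x\|^2+\mathbb E\|Q_2\tilde x\|^2$.

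The first operator removes a $\beta$ fraction of the energy on $U_t$, and the energy outside $U_t$ is at most $2$. The other two remove at least $\mathcal L_t/2$, because $\omega^{2L}\le1/2$. Therefore
$$\mathcal E_t\le(1-\kappa\beta)\mathcal E_{t-1}+4\beta-\mathcal L_t/2.$$
It follows that $\mathcal E_T\le4/\kappa$ and that the average of $\mathcal L_t$ is at most $10\beta$.

*The sets $U_t$ are large.* In the product of the $3T$ operators, replace $\omega Z$ by a complex variable $\zeta$. Call the result $Y(\zeta)=\sum_{j<P}Y_j\zeta^j$, and let $F(\zeta)=\langle\psi,Y(\zeta)\psi\rangle$.

Every factor is unitary when $|\zeta|=1$, so $|F|\le1$ there. Moreover $F(1)=1$, and
$$\Theta:=F'(1)=\sum_t\big(\pi(U_t)+L\|Q_2\psi\|^2\big)\le\sum_t\pi(U_t)+\kappa T.$$
Let $F^*=\max_{|\zeta|=\omega}|F(\zeta)|$. Hadamard's three-circles theorem gives $|F(r)|\le(F^*)^{\ln r/\ln\omega}$ for $\omega<r<1$. Letting $r\to1$ yields $F^*\ge\omega^\Theta$. Hence
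$$\frac4\kappa\ge\mathcal E_T=\frac{\omega^{-2(1-\kappa)T}}N\sum_j\omega^{2j}\|Y_j\|_F^2\ge\frac{\omega^{-2(1-\kappa)T}(F^*)^2}{NP}\ge\frac{(1-\beta)^{\Theta-(1-\kappa)T}}{NP}.$$
For large $C$ this forces $\Theta\ge(1-2\kappa)T$. So the average of $\pi(U_t)$ is at least $1-3\kappa$.

*The output.* Choose $t$ uniformly, and take the first coordinate of the state $x$ of iteration $t$. Let $\varphi_e$ be the sign of its weighted mean over the incidences of $e$. If the constraint of $i$ is violated, then
$$|x_i|\le2|(Q_1x)_i|+|(Q_1x)_{i'}|+2|(Q_2x)_i|.$$
For the full states we have $\|Q_2x\|\le\|Q_2\tilde x\|+2\|Q_1x\|$. So the right side has mean square $O(\beta)$, averaged over $i$ and $t$.

For $i\in U_t$, the Gaussian $x_i$ has variance at least $1/2$, and so $\Pr[|x_i|\le\kappa]=O(\kappa)$. The expected violated fraction is at most $3\kappa+O(\kappa)+O(\beta/\kappa^2)=O(\kappa)$.

Numerical errors grow by at most a factor $2^T=\mathrm{poly}(n)$, so $O(\log n)$ bits of precision suffice. ∎

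#### 3.1.4 Approximation Guarantee

**Lemma 3.10.** *Suppose the instance is tight and $\varphi$ violates weight $O(\eta)|H|$. Then one of the clusterings of Line 6 has expected cost at most $(4/3-\gamma)\mathrm{OPT}$.*

*Proof.* Take $\gamma$ so small that the terms $o(|H|)$ are $O(\eta)|H|$. Put $f_u=\sum_{v\in H(u)}\varphi_{uv}$. By (3) and Lemma 3.7(a), a good vertex has total rate
$$\rho_v=1+\frac{\theta f_v}{2s_v}\pm O(\eta).\tag{4}$$
This lies in $[0.4,1.6]$. Irregular pairs, and pairs touching a vertex that is not good, cost $o(|H|)$.

Suppose $C_u^\pm$ joins a regular non-edge $vw$ or separates a regular short edge $vw$. By Lemma 3.7(c), the triple $(u,v,w)$ then has an irregular pair or a violated constraint. By (1), non-edges and short edges therefore cost $O(\eta)|H|$ in total. It remains to count the uncut half edges.

Sums over $e$ below range over regular half edges. Let $a_e^\pm=\sum_u\mathbf 1[e\subseteq C_u^\pm]/s_u$. The rate of the sets containing $e$ is
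$$a_e(\theta)=\tfrac{1+\theta}2a_e^++\tfrac{1-\theta}2a_e^-=O(1).$$

*The mean of the rates.* Fix a sign $\pm$. Let $K_u=C_u^\pm\setminus T(u)$ and $k_u=|K_u|=(h_u\pm f_u)/2$. Ignore triples with an irregular pair or a violated constraint.

Then all $2t_uk_u$ ordered pairs between $T(u)$ and $K_u$ are half edges. So are all $k_u^2$ ordered pairs in $K_u$, except the short ones. The short ones have total weight at most
$$\sum_u\frac1{s_u}\sum_{v\in K_u}t_v\le(1+O(\eta))\sum_v\frac{t_vk_v}{s_v}.$$
Hence $2\sum_ea_e^\pm\ge\sum_uk_u(t_u+k_u)/s_u-O(\eta)|H|$. Averaging over the two signs and using (3),
$$\sum_ea_e(0)\ge\frac{|H|}2+\sum_u\frac{f_u^2}{8s_u}-O(\eta)|H|.\tag{5}$$

*The spread of the rates.* Let $e=vw\subseteq N^\circ(u)$. The pivot $u$ contributes $(\varphi_{uv}+\varphi_{uw})/(2s_u)$ to $a_e^+-a_e^-$ if $uv$ and $uw$ are both half. It contributes $\varphi_{uw}/s_u$ if $uv$ is short.

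Multiply by $\varphi_{vw}$ and group each product of two signs at the common end of its two edges. By Lemma 3.7,
$$\sum_e\varphi_e(a_e^+-a_e^-)=\sum_w\frac1{s_w}\sum_{u,v\in H(w)}\bar y_{uv}\,\varphi_{wu}\varphi_{wv}\pm O(\eta)|H|.$$
Write $\bar y_{uv}=\frac12+(\bar y_{uv}-\frac12)$. The first part gives $\sum_wf_w^2/(2s_w)\ge0$. The second gives nonnegative diagonal terms, plus the weight of the satisfied constraints, minus the weight of the violated ones. By Lemma 3.8,
$$\sum_e\varphi_e(a_e^+-a_e^-)\ge\mathcal W-O(\eta)|H|=\Omega(|H|).\tag{6}$$

*Conclusion.* For $0\le a<2$,
$$\frac a{2-a}\ge\frac13+\frac89\Big(a-\frac12\Big)+\frac49\Big(a-\frac12\Big)^2.\tag{7}$$
Take $\theta=0$. By (1), (4), (5) and (7), the expected cost is at most $\frac23|H|-\frac19\sum_uf_u^2/s_u+O(\eta)|H|$. So we are done unless $\sum_uf_u^2/s_u=O(\eta)|H|$.

In that case Cauchy–Schwarz gives $\sum_uh_u|f_u|/s_u=O(\sqrt\eta)|H|$. For $\theta=\pm\frac12$, replacing the total rates in (1) by $1$ therefore changes the sum by $O(\sqrt\eta)|H|$.

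Now average (7) over $\theta=\pm\frac12$ and sum over $e$. By (5), the linear terms contribute at least $-O(\eta)|H|$. By (6) and Cauchy–Schwarz, the quadratic terms contribute at least
$$\frac49\sum_e\Big(\frac{a_e^+-a_e^-}4\Big)^2-o(|H|)=\Omega(|H|).$$
The average expected cost is thus at most $(\frac23-\Omega(1)+O(\sqrt\eta))|H|$. Since $|H|=(2\pm o(1))\mathrm{OPT}$, this proves the lemma for small $\eta$. ∎

*Proof of Proposition 3.3.* If the instance is not tight, we are done. Otherwise, Lemmas 3.8 and 3.9 and Markov's inequality show that Lemma 3.10 applies with probability at least $0.9$. In the remaining event, the rounding of $z$ has expected cost at most $(\frac43+\frac73\gamma)\mathrm{OPT}$. Combining the two bounds gives the claim. ∎

### 3.2 MPC Implementation

We reduce arbitrary graphs to graphs of constant degree in $O(1)$ rounds. The reduction passes through *prize instances*. In these, each vertex $u$ has an integer prize $r_u\ge0$, and the cost is the number of disagreements plus the prizes of all non-singleton vertices.

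A prize instance is equivalent to the ordinary instance in which each $u$ is joined to a private clique of $r_u$ vertices. In one direction, put each singleton together with its clique and leave the other cliques alone. In the other, restrict the clustering to the original vertices. This does not increase the cost, because a clique vertex has at most one neighbor among them and so gains nothing from a cluster with two or more.

#### 3.2.1 Separating the scales

**Lemma 3.11.** *Fix $\varepsilon>0$ and condition on the success of Fact 2.1. In $O(1)$ rounds one can construct vertex-disjoint prize instances $I_b$ and a number $\mathrm{off}\ge0$ with these properties.*

*(a) $I_b$ has $n_b$ vertices, its degrees and prizes are at most $\Lambda_b$, and $\sum_bn_b\Lambda_b=O_\varepsilon(\mathrm{OPT})$.*

*(b) $\mathbb E[\mathrm{off}+\sum_b\mathrm{OPT}(I_b)]\le(1+O(\varepsilon))\mathrm{OPT}$.*

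*(c) Solutions of the $I_b$ with costs $c_b$ give, in $O(1)$ rounds, a clustering of cost at most $\mathrm{off}+\sum_bc_b+O(\varepsilon)\mathrm{OPT}$.*

*Proof.* Discard isolated vertices. Following [CLLN23], call the non-singleton clusters of Fact 2.1 *atoms*. The set $U$ of all other vertices has $\sum_{u\in U}d(u)=O(\mathrm{OPT})$.

*Atoms in the optimum.* Let $K$ be an atom of size $k$. Then $\mathcal O$ pays at most $k^2/100$ on the pairs touching $K$, since otherwise it could make $K$ a cluster.

So some cluster $C$ contains at least $0.96k$ vertices of $K$, as otherwise more than $0.015k^2$ edges inside $K$ are cut. Counting the non-edges between $C\cap K$ and $C\setminus K$ gives $|C\setminus K|\le0.03k$. A vertex of $K\setminus C$ would pay at least $0.95k$, but at most $0.08k$ after moving to $C$. Hence $K\subseteq C$. It also follows that $C$ contains no second atom. By density, each vertex of $C\setminus K$ has at least $k/3$ neighbors in $K$.

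*Bands.* The *scale* of $u\in U$ is $d(u)$, and that of an atom is its size. Let $L=(2/\varepsilon)^{1/\varepsilon}$. Cut the scales into bands $[d,Ld)$, using a uniformly random shift on the logarithmic axis.

In each cluster $C$ of $\mathcal O$, make every $u\in C\cap U$ with $d(u)>|C|/\varepsilon$ a singleton. This costs at most $\varepsilon d(u)$ for each. The remaining scales lie in $[|C|/2,|C|/\varepsilon]$, which meets two bands with probability at most $\varepsilon$. If it does, make all of $C\cap U$ singletons. The resulting clustering $\mathcal O'$ respects the bands and has expected cost $(1+O(\varepsilon))\mathrm{OPT}$.

*Prizes.* Fix a band $b=[d,Ld)$, and let $U_b$ be its part of $U$. For an atom $K$ of the band, let $P(K)$ be the vertices of $U_b$ with at least $|K|/3$ neighbors in $K$. Call $K$ *light* if $|P(K)|\le\varepsilon d$. Each vertex lies in at most $3L$ sets $P(K)$, so the other atoms contain at most $3L^2|U_b|/\varepsilon$ vertices.

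Let $I_b$ be induced by $U_b$ and the atoms that are not light. The prize of $u\in U_b$ is the largest value of $2|N(u)\cap K|-|K|$ over the light atoms of the band, or $0$ if none is positive. Atom vertices have prize $0$. With $\Lambda_b=2Ld$, part (a) holds.

Keep each light atom as its own cluster and separate the instances $I_b$. Let $\mathrm{off}$ be the cost that this incurs on pairs not inside one $I_b$, minus the sum of all prizes. It is nonnegative because $r_u\le|N(u)\cap K|$ for the atom $K$ defining $r_u$.

For (c), each singleton with a positive prize joins that atom. For (b), restrict $\mathcal O'$ to the $I_b$, and make the vertices that it puts with light atoms singletons. In both directions, the only pairs not accounted for lie inside some $P(K)$ with $K$ light and have both ends in the cluster of $K$. There are at most $\varepsilon d(u)$ of them at each $u$. ∎

#### 3.2.2 Sampling and extending

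The next lemma replaces the sample by the true vertices in small greedy steps, in the spirit of [MS08].

**Lemma 3.12.** *For every $\varepsilon>0$ there is a constant $D$ such that the following holds. Let $I$ be a prize instance with $n$ vertices, whose degrees and prizes are at most $\Lambda>D$. Put $p=D/\Lambda$. In $O(1)$ rounds one can construct a random prize instance $I'$, with degrees and prizes $O(D)$, such that $\mathbb E\,\mathrm{OPT}(I')\le p^2\,\mathrm{OPT}(I)$. Any solution of $I'$, of cost $c'$, extends in $O(1)$ rounds to a solution of $I$ of expected cost at most $\mathbb E[c']/p^2+O(\varepsilon\Lambda n)$.*

*Proof.* Let $R$ contain each vertex independently with probability $p$. Let $I'$ be induced by the vertices of $R$ with at most $2D$ other neighbors in $R$, with prizes $\lfloor pr_u\rfloor$. Restricting an optimal solution gives the bound on $\mathrm{OPT}(I')$.

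Let $\sigma_{uv}$ be $1$ for $v\in N(u)$ and $-1$ otherwise. The *saving* of a solution is the sum of $\sigma_{uv}$ over joined pairs, plus the prizes of the singletons. The cost equals the number of edges, plus all prizes, minus the saving.

For large $D$, the expected number of edges plus prizes in $I'$ is at least $p^2$ times that in $I$, minus $O(\varepsilon p^2\Lambda n)$. So it suffices to extend a solution while keeping its saving, scaled by $1/p^2$, up to an expected loss $O(\varepsilon\Lambda n)$.

*The extension.* Dissolve clusters of size above $4D$, which save nothing. Number the non-singleton clusters $1,2,\dots$, and use label $0$ for singletons. Let $x^0_j$ be $1/p$ times the indicator vector of label $j$. Write $|x|$ for the $\ell_1$ norm, and put
$$f(x)=\tfrac12\sum_{j\ge1}x_j^\top\sigma x_j+\sum_ur_ux_0(u).$$
Then $f(x^0)$ is at least the scaled saving.

Let $A$ be the adjacency matrix with loops. The partial derivatives of $f$ at $u$ are $r_u$ and $2(Ax_j)(u)-|x_j|$. Let $F(u)\ge0$ be the largest of them.

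We make $k=\lceil1/\varepsilon\rceil$ steps. In a step, each vertex picks a label attaining $F(u)$, preferring label $0$. Let $g$ be the indicator of these choices, and add $(g-x^0)/k$ to $x$. At the end, each $u$ independently takes label $j$ with probability $x_j(u)$. The expected saving is at least $f(x)-n/2$. Each vertex carries at most $k+1$ labels, so a step takes $O(1)$ rounds of sorting.

Put $w=1+\mathbf 1_R/p$. Throughout, $x\ge0$ and $\sum_jx_j\le w$. Since $\sum_u(Ax_j)(u)\le\Lambda|x_j|$, at most $2\Lambda$ vertices pick a given label $j\ge1$. So $|x_j|\le6\Lambda$, and one step lowers $f$ by at most
$$\frac1k\Big(\frac1p\sum_{u\in R}F(u)-\sum_{u}F(u)\Big)+O\Big(\frac{\Lambda|w|}{k^2}\Big).\tag{8}$$
We have $\mathbb E|w|=2n$. It remains to bound the first bracket uniformly in $x$.

*Reducing to constantly many labels.* For each multiple of $\varepsilon\Lambda$ in $[0,6\Lambda]$, create $\lceil\varepsilon^{-2}\rceil$ buckets $i$ with that multiple as their mass $m_i$. Let $J=O(\varepsilon^{-3})$ be the number of buckets. For vectors $0\le y_i\le w$, define
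$$F_y(u)=\max\big\{r_u,\ \max_i\big(2(Ay_i)(u)-m_i\big)\big\}.$$

Send each label $j\ge1$ to a random bucket whose mass is $|x_j|$ rounded down. Let $y_i$ be the sum of the vectors in bucket $i$. Then $F_y\ge F$.

For nonnegative numbers $a_j$ we have $(\sum a_j-\max a_j)^2\le\sum_{j\ne j'}a_ja_{j'}$. Apply this in each bucket with $a_j=(Ax_j)(u)$. Two labels share a bucket with probability at most $\varepsilon^2$, so
$$\mathbb EF_y(u)\le F(u)+\varepsilon\Lambda+2\varepsilon(Aw)(u).$$
The first bracket of (8) is therefore at most $O(\varepsilon\Lambda|w|)+\Xi$, where
$$\Xi=\sup_y\Big(\frac1p\sum_{u\in R}F_y(u)-\sum_uF_y(u)\Big).$$

*Uniform convergence.* Let $R'$ be an independent copy of $R$, and enlarge $w$ to $w'=1+\mathbf 1_{R\cup R'}/p$. Condition on $R\cup R'$ and $R\triangle R'$. Symmetrization gives
$$\mathbb E\,\Xi\le\frac1p\,\mathbb E\sup_{y\le w'}\sum_{u\in R\triangle R'}\epsilon_uF_y(u),$$
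with independent random signs $\epsilon_u$.

The vector contraction inequality [Mau16] states that $\mathbb E\sup_a\sum_u\epsilon_uh_u(a_u)\le\sqrt2\,\mathbb E\sup_a\sum_{u,i}\epsilon_{ui}a_{ui}$ for functions $h_u$ that are $1$-Lipschitz in $\ell_2$. Applying it with $a_{ui}=2(Ay_i)(u)$ gives
$$\mathbb E\,\Xi\le\frac{2\sqrt2J}p\sum_v\mathbb E\Big[w'(v)\sqrt{|N(v)\cap(R\cup R')|}\Big]=O\Big(\frac{J\Lambda n}{\sqrt D}\Big).$$
Choose $D\ge(J/\varepsilon)^2$ and sum (8) over the $k$ steps. ∎

#### 3.2.3 Proof of Theorem 1

Apply Lemma 3.11. Then apply Lemma 3.12 to each $I_b$ with $\Lambda_b>D$, with an accuracy so fine that the losses sum to at most $\varepsilon\,\mathrm{OPT}$. Lemma 3.11(a) allows this. Replace the prizes by cliques. We obtain graphs of constant degree with $O(n)$ vertices in total, and we run Algorithm 1 on each.

Apart from Line 5 and some global sums, Algorithm 1 is local. For Line 5, let $r=\Theta(\log n)$ be such that balls of radius $r$ have at most $n^{\delta/4}$ vertices. Repeated doubling of the radius collects all these balls in $O(\log\log n)$ rounds.

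A machine that holds a ball and its current states can simulate $r$ message-passing steps for the center. Refreshing the states takes $O(1)$ rounds. So all $O(\log n)$ steps of Lemma 3.9 take $O(1)$ further rounds, with $O(n^{1+\delta/2}\,\mathrm{polylog}\,n)$ total memory.

Given the success of Fact 2.1, the expected cost is at most $(4/3-\gamma/2+O(\varepsilon))\mathrm{OPT}$. For small $\varepsilon$, Markov's inequality shows that a run costs at most $(4/3-\gamma/4)\mathrm{OPT}$ with constant probability. We make $O(\log n)$ independent runs in parallel, return the cheapest result, and rename $\gamma/4$ as $\gamma$.

For ratio $4/3+\varepsilon$, replace Algorithm 1 by Fact 2.3 followed by Lemma 3.4. Both are local. ∎

### 3.3 Adaptive MPC Implementation

Only the collection of balls takes more than $O(1)$ rounds. In adaptive MPC, a machine explores a ball of size $n^{\delta/4}$ in one round. All other steps are unchanged. This proves Theorem 3. ∎

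## 4 Lower Bound

Given a clustering, define the *local cost* $\ell(v)$ of a vertex $v$ as the sum of two terms:

- half the number of neighbors of $v$ outside its cluster;
- the number of non-adjacent pairs of neighbors of $v$ inside its cluster.

### 4.1 Two line graphs with the same balls

**Lemma 4.1.** *For every large $k$ there are graphs $G_0,G_1$, each with $\mu=2^{O(k^2)}$ vertices, a number $d$, and sets $A_i\subseteq V(G_i)$, such that:*

*(a) Some bijection $A_0\to A_1$ preserves the rooted ball of radius $k$ up to isomorphism.*

*(b) $\mathrm{OPT}(G_1)\le\frac{\mu d}2(1-2^{-29k})$ and $\mathrm{OPT}(G_0)\le\mu d$.*

*(c) Every clustering of $G_1$ costs at least $\sum_{v\in A_1}\ell(v)$.*

*(d) Every clustering of $G_0$ satisfies $\sum_{v\in A_0}(\ell(v)-1)\ge\mu d\,(\frac23-3\cdot2^{-33k})$.*

*Proof.* **Two Markov chains.** Let $J$ be the $k\times k$ tridiagonal matrix with $3$ on the diagonal and $1$ next to it. For $x,y\in\{\pm1\}^k$ let
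$$P_0(x,y)=2^{x^\top Jy}/Z,$$
where $Z\le2^{7k}$ is the normalizing constant. Let $\pi$ be the marginal of $P_0$. Given $x$, the bits $y_i$ are independent, and the law of $y_i$ depends only on $x_{i-1},x_i,x_{i+1}$.

The second chain adds a side $s=\pm1$ that flips at every step:
$$P_1\big((x,s),(y,-s)\big)=\tfrac12P_0(x,y)\Big(1+s\,\frac{x_k-y_k}2\Big).$$
This distribution is symmetric, and $(x,y)$ has law $P_0$ under it. Given $(x,s)$, the bits $y_1,\dots,y_{k-1}$ have the same law as in the first chain.

The side is correlated with $x_1$:
$$\varrho:=\mathbb E_{P_1}[sx_1]=\tfrac14\,\mathbb E_{P_0}[(x_1-y_1)(x_k-y_k)].$$
To evaluate this, sum out the coordinates $k,k-1,\dots,2$ using the identity
$$\sum_{x',y'\in\{\pm1\}}2^{3x'y'+xy'+x'y}(x'-y')=-\tfrac{15}{32}(x-y)\qquad(x,y\in\{\pm1\}).$$
This gives $|\varrho|=(15/32)^{k-1}/(4Z)\ge2^{-9k}$.

The first chain is positive definite. The matrix $(2^{x^\top Jy})$ is the entrywise product of $(2^{x^\top y})\succeq I$ and $(2^{x^\top(J-I)y})$. The latter is positive semidefinite with diagonal at least $1$, because $J-I\succeq0$. By Schur's product theorem, $P_0\succeq I/Z$. So for every function $u$, with $\lambda=2^{-7k}$,
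$$\sum_{x,y}P_0(x,y)u(x)u(y)\ge(\mathbb E_\pi u)^2+\lambda\,\mathrm{Var}_\pi u.\tag{9}$$

**The graphs.** Put $\sigma=2^{-20k}$ and $\xi=2^{-33k}$. We build multigraphs $F_0,F_1$ with $\mu$ edges each, whose nodes are labeled by states of the two chains.

A node with bits $x$ has degree $d(1+\sigma x_1)$. Its half-edges are assigned to target states in exact proportion to the transition probabilities. The numbers of nodes are chosen so that $2\mu P_i(X,Y)$ half-edges lead from state $X$ to state $Y$. Corresponding half-edges are matched uniformly at random.

The transition probabilities have a common denominator $2^{O(k)}$. So all these counts are integers for a suitable $d$ with $2^{70k}\le d\le2^{O(k)}$, and a suitable $\mu=d^{\Theta(k)}$. Let $G_i$ be the line graph of $F_i$.

Call an edge *clean* if the edges within line-graph distance $k$ of it form a tree. The expected fraction of unclean edges is $d^{O(k)}/\mu$. We may therefore assume that it is at most $1/(2d^2)$ in both graphs.

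For a node set $U$ of $F_0$, let $u(x)$ be the fraction of the nodes of state $x$ that lie in $U$. We may also assume that the number $e(U)$ of edges inside $U$ satisfies
$$e(U)\ge\mu\Big(\sum_{x,y}P_0(x,y)u(x)u(y)-\xi\Big)\quad\text{for all }U.\tag{10}$$
Indeed, $\mathbb E\,e(U)$ is within $2^k$ of the main term. By Azuma's inequality, a given $U$ fails with probability at most $e^{-\xi^2\mu/32}$, and there are at most $2^{4\mu/d}$ sets.

**Proof of (a) and (c).** Let $ab$ be a clean edge and $1\le j\le k$. The depth-$j$ tree at $b$, away from $a$, is determined by the first $j$ bits of $b$ and the first $j-1$ bits of $a$, by the same rule in both graphs. This follows by induction on $j$. The first $j$ bits of $b$ determine its degree and the number of its neighbors with each prefix of length $j-1$.

Both graphs have the same number of edges for each pair of bit strings. Match the edges accordingly, and let $A_0,A_1$ consist of the matched pairs in which both edges are clean. This gives (a).

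Two non-adjacent neighbors of a clean vertex of $G_1$ have no other common neighbor. So no disagreement is counted more than once in total, which gives (c).

**Proof of (b).** The graph $F_1$ is bipartite. Cluster its edges by their end on side $-s$. The cost is at most half the sum of the squared degrees on side $s$, which is $\frac{\mu d}2(1+\sigma s\varrho)$. Choose the better $s$. In $G_0$, singletons cost at most $\mu d$.

**Proof of (d).** For an edge $e=ab$ of $F_0$, let $n_a(e)$ be the number of other half-edges at $a$ that belong to the cluster of $e$. Define $n_b(e)$ in the same way. For clean $e$, the local cost equals
$$\tilde\ell(e)=\tfrac12(d_a+d_b-2)-\tfrac12\big(n_a(e)+n_b(e)\big)+n_a(e)n_b(e),$$
and $\tilde\ell\le5d^2$ always.

Orient $e$ toward the end with the larger count, and charge the product to its tail. Consider the $t$ half-edges of one cluster at one node. If all are heads, they save $\binom t2$. Otherwise they save at most $\binom t2-(t-1)^2\le0$. Writing $\alpha_ad_a$ for the in-degree of $a$, we get
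$$\sum_e\tilde\ell(e)\ge\sum_a\Big[\binom{d_a}2-\binom{\alpha_ad_a}2\Big]\ge\mu d\,\big(1-\mathbb E[(1+\sigma x_1)\alpha^2]\big)-\mu.$$
Here $\mathbb E$ draws a node with probability proportional to its degree.

Let $U_\theta=\{a:\alpha_a>\theta\}$, with fractions $u_\theta$, mean $\bar u_\theta=\mathbb E_\pi u_\theta$ and variance $v_\theta=\mathrm{Var}_\pi u_\theta$. The in-degrees in $U_\theta$ sum to at most the number of edges touching $U_\theta$. By (9) and (10),
$$2\,\mathbb E[\alpha\mathbf 1_{U_\theta}]\le2\bar u_\theta-\bar u_\theta^2-\lambda v_\theta+\xi.$$
Both $\int_0^1\mathbb E[\alpha\mathbf 1_{U_\theta}]\,d\theta$ and $\int_0^12\theta\bar u_\theta\,d\theta$ equal $\mathbb E\alpha^2$. Therefore
$$\mathbb E\alpha^2\le\int_0^1\big(2(1-\theta)\bar u_\theta-\bar u_\theta^2-\lambda v_\theta+\xi\big)\,d\theta\le\frac13+\xi-\lambda\int_0^1v_\theta\,d\theta.$$
Since $\mathbb E_\pi x_1=0$, we also have
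$$\sigma\,\mathbb E[x_1\alpha^2]\le\int_0^12\sigma\sqrt{v_\theta}\,d\theta\le\frac{\sigma^2}\lambda+\lambda\int_0^1v_\theta\,d\theta.$$
Now $\sigma^2/\lambda=\xi$, so $\mathbb E[(1+\sigma x_1)\alpha^2]\le\frac13+2\xi$. The edges outside $A_0$ contribute at most $5\mu$, and $7\mu\le\xi\mu d$. This gives (d). ∎

### 4.2 Proof of Theorem 2

We follow the lifting approach of [GKU19, CDP21]. As in [ABJ+25], random relabeling takes the place of component stability.

Suppose an $R$-round algorithm has ratio $4/3+\varepsilon$. Let
$$k=\Big\lfloor\min\Big\{\tfrac1{31}\log_2\tfrac1\varepsilon,\ (\log n)^{1/3}\Big\}\Big\rfloor.$$
We may assume that $k$ is large, since otherwise the claimed bound is trivial.

Run $O(\log n)$ copies of the algorithm and return the best result. The expected cost is then at most $(4/3+\varepsilon)\mathrm{OPT}+1$. Before running it, relabel the vertices at random and sort the edges. The output distribution is then invariant under isomorphism.

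Let $\mathcal G$ be the disjoint union of $G_0$ and $2^{40k}$ copies of $G_1$, so that $|\mathcal G|=n^{o(1)}$. Let $\mathcal G^*$ consist of $N=n^{1-o(1)}$ copies of $\mathcal G$, padded with isolated vertices to size $n$. We take $N$ divisible by $4$. For $v\in\mathcal G$, let $\bar\ell(v)$ be the expected local cost of a copy of $v$ in $\mathcal G^*$.

**The algorithm distinguishes two isomorphic balls.** Suppose that $|\bar\ell(v)-\bar\ell(v')|\le1$ whenever $v$ and $v'$ have isomorphic balls of radius $k$. By Lemma 4.1, the ratio of expected cost to optimum on $\mathcal G^*$ is then at least
$$\frac{2^{40k}\,(\frac23-3\cdot2^{-33k})}{2^{40k}\cdot\frac12(1-2^{-29k})+1}\ge\frac43+2^{-30k}.$$
This contradicts $\varepsilon\le2^{-31k}$. So we can fix $v,v'$ with a common ball $\mathcal B$ and $|\bar\ell(v)-\bar\ell(v')|>1$.

**Composing permutations.** Let $\pi_2,\dots,\pi_k$ be permutations of $[N]$, let $\pi_1$ be the identity, and let $\chi:[N]\to\{0,1\}$. Build a graph on the vertex set $\mathcal B\times[N]$ as follows.

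- An edge $aa'$ within one sphere of $\mathcal B$ gives the edges $(a,j)(a',j)$.
- An edge $aa'$ from sphere $i-1$ to sphere $i$ gives the edges $(a,j)(a',\pi_i(j))$.

To the copy of sphere $k$ with index $j$, attach the part of $\mathcal G$ outside the ball of $v$ if $\chi(j)=0$, and outside the ball of $v'$ otherwise. Then pad with isolated vertices.

This takes $O(1)$ rounds, and the result is always isomorphic to $\mathcal G^*$. The center with index $j$ is a copy of $v$ or of $v'$ according to $\chi(\pi_k\cdots\pi_2(j))$. Its neighbors all have index $j$, so we can evaluate its local cost.

Averaging over $\mathrm{poly}(|\mathcal G|)\log N$ parallel runs reveals this bit for all $j$, with high probability. Let $\chi$ range over the binary digits of the index. We have then composed $k-1$ permutations in $R+O(1)$ rounds.

**Deciding the cycle problem.** Take an instance with $N/2$ vertices. Let $\tau$ be the permutation of its $N$ directed arcs that continues along the cycle. There are two cycles exactly when $\tau^{N/4}$ is the identity. Horner's rule in base $\lfloor(k-1)/2\rfloor$ computes this power with $O(\log N/\log k)$ compositions.

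The local memory is $O(N^{(1+\delta)/2})$, and the total memory is $N^{c+O(1)}$. The conjecture therefore gives $(R+O(1))\log N/\log k=\Omega(\log N)$. Hence $R=\Omega(\log k)-O(1)$, which is the claimed bound. ∎

## 5 Conclusions and Future Work

With sublinear memory per machine, and under the one-versus-two-cycles conjecture, constantly many rounds suffice exactly for the ratios strictly above $4/3$. At $4/3$ and slightly below it, the round complexity is $\Theta(\log\log n)$.

Three questions remain open here.

- Our constant $\gamma$ is tiny, and we have not computed it. We do not claim to improve the sequential ratio of [AK26].
- Below $4/3$ we use $n^{1+\delta}$ total memory. We do not know whether near-linear total memory suffices.
- For ratio $4/3+\varepsilon$, our round count grows much faster in $1/\varepsilon$ than the lower bound $\Omega(\log\log(1/\varepsilon))$. We have not shown that this lower bound is tight for fixed $\varepsilon>0$.

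## References

[ABJ+25] A. Azarmehr, S. Behnezhad, R. Jayaram, J. Łącki, V. Mirrokni, P. Zhong. Massively parallel minimum spanning tree in general metric spaces. SODA 2025.

[ACN08] N. Ailon, M. Charikar, A. Newman. Aggregating inconsistent information: ranking and clustering. JACM 2008.

[AK07] S. Arora, S. Kale. A combinatorial, primal-dual approach to semidefinite programs. STOC 2007.

[AK26] S. Azizeddin, E. Kipouridis. Correlation clustering beyond the integrality gap of the cluster LP. arXiv:2612.40007.

[AKP25] S. Assadi, S. Khanna, A. Putterman. Correlation clustering and (de)sparsification: graph sketches can match classical algorithms. STOC 2025.

[BBC04] N. Bansal, A. Blum, S. Chawla. Correlation clustering. Machine Learning 2004.

[BCMT22] S. Behnezhad, M. Charikar, W. Ma, L.-Y. Tan. Almost 3-approximate correlation clustering in constant rounds. FOCS 2022.

[BDE+19] S. Behnezhad, L. Dhulipala, H. Esfandiari, J. Łącki, V. Mirrokni, W. Schudy. Massively parallel computation via remote memory access. SPAA 2019.

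[CCL+24] N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, L. Vogl. Understanding the cluster linear program for correlation clustering. STOC 2024.

[CCL+25] N. Cao et al. Solving the correlation cluster LP in sublinear time. STOC 2025.

[CDP21] A. Czumaj, P. Davies, M. Parter. Component stability in low-space massively parallel computation. PODC 2021.

[CLLN23] V. Cohen-Addad, E. Lee, S. Li, A. Newman. Handling correlated rounding error via preclustering. FOCS 2023.

[CLM+21] V. Cohen-Addad, S. Lattanzi, S. Mitrović, A. Norouzi-Fard, N. Parotsidis, J. Tarnawski. Correlation clustering in constant many parallel rounds. ICML 2021.

[CLN22] V. Cohen-Addad, E. Lee, A. Newman. Correlation clustering with Sherali–Adams. FOCS 2022.

[CLP+24] V. Cohen-Addad, D. R. Lolck, M. Pilipczuk, M. Thorup, S. Yan, H. Zhang. Combinatorial correlation clustering. STOC 2024.

[CMSY15] S. Chawla, K. Makarychev, T. Schramm, G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete k-partite graphs. STOC 2015.

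[GKU19] M. Ghaffari, F. Kuhn, J. Uitto. Conditional hardness results for massively parallel computation from distributed lower bounds. FOCS 2019.

[GS26] D. García-Soriano, A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829.

[GSZ11] M. Goodrich, N. Sitchinava, Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. ISAAC 2011.

[GW95] M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. JACM 1995.

[KMW06] F. Kuhn, T. Moscibroda, R. Wattenhofer. The price of being near-sighted. SODA 2006.

[KT02] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships. JACM 2002.

[Mau16] A. Maurer. A vector-contraction inequality for Rademacher complexities. ALT 2016.

[MS08] C. Mathieu, W. Schudy. Yet another algorithm for dense max cut: go greedy. SODA 2008.

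[RVW18] T. Roughgarden, S. Vassilvitskii, J. Wang. Shuffles and circuits. JACM 2018.

[SBT17] D. Sutter, M. Berta, M. Tomamichel. Multivariate trace inequalities. Communications in Mathematical Physics 2017.

[Sri01] A. Srinivasan. Distributions on level-sets with applications to approximation algorithms. FOCS 2001.
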